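\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof.]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\begin{document}

\title{A direct count of graphs with large forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Nikiforov showed that at most $2^{(1-1/r+\varepsilon)\binom n2}$ graphs of large order $n$ avoid the complete $(r+1)$-partite graph with $r$ parts of size $\lfloor\delta\log n\rfloor$ and one of size $\lceil n^{1-\sqrt\delta}\rceil$, for a suitable $\delta=\delta(\varepsilon)>0$. This note proves their theorem, with an explicit $\delta$, from the pigeonhole principle and one binomial estimate.

The same count, applied to shattered graphs, gives their theorem on forbidden induced subgraphs.\medskip

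\textbf{Keywords:} \textit{number of graphs; blow-up; induced subgraph; shattering}
\end{abstract}

\subsection*{Introduction}

Let $\mathcal P_n(H)$ be the set of graphs on $[n]=\{1,\dots,n\}$ with no subgraph isomorphic to $H$. The estimate
\begin{equation}
\log_2|\mathcal P_n(H)|=\left(1-1/r+o(1)\right)\binom n2 \label{fixed}
\end{equation}
was obtained for $H=K_{r+1}$ by Erd\H os, Kleitman and Rothschild \cite{EKR} in 1976, and for every fixed $H$ of chromatic number $r+1$ by Erd\H os, Frankl and R\"odl \cite{EFR} in 1986. In 2010, Bollob\'as and Nikiforov \cite{BN} allowed $H$ to grow with $n$. They did so by combining the following results of \cite{EKR} and \cite{Nik1}.\medskip

\textbf{Theorem A} \emph{For $r\ge2$ and $\xi>0$ there is $\rho>0$ such that, for large $n$, at most $2^{(1-1/r+\xi)\binom n2}$ graphs on $[n]$ have at most $\rho n^{r+1}$ copies of $K_{r+1}$.}\medskip

\textbf{Theorem B} \emph{For $r\ge2$, $0<\rho\le1/2$ and large $n$, a graph on $[n]$ with more than $\rho n^{r+1}$ copies of $K_{r+1}$ has a complete $(r+1)$-partite subgraph with $r$ parts of size $\lfloor\rho^{r+1}\log n\rfloor$ and one of size greater than $n^{1-\rho^r}$.}\medskip

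Both ingredients have since received new proofs: Theorem A by hypergraph containers \cite{BMS,ST}, and versions of Theorem B in several ways, see \cite{FWZ} and its references. Our aim is to show that neither is needed. The graphs can be counted directly, without counting their cliques and without using Tur\'an's theorem or (\ref{fixed}).

As in \cite{BN}, $K_{r+1}(p;q)$ is the complete $(r+1)$-partite graph with part sizes $p,\dots,p,q$, and $\log$ is to base $e$. Given $\varepsilon>0$, fix an integer $k\ge2$ with
\begin{equation}
\frac{\log_2k+12}{k}\le\varepsilon, \label{k}
\end{equation}
and, given $\delta>0$, set
\[
p=\lfloor\delta\log n\rfloor,\qquad q=\lceil n^{1-\sqrt\delta}\rceil .
\]
Here is the main theorem of \cite{BN}, with $\delta$ made explicit.

\begin{theorem}
\label{th1}Let $r\ge1$, $\varepsilon>0$ and $0<\delta\le(rk^r)^{-2}$. For all sufficiently large $n$,
\[
(1-1/r)\binom n2\le\log_2\left|\mathcal P_n\left(K_{r+1}(p;q)\right)\right|\le(1-1/r+\varepsilon)\binom n2 .
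\]
\end{theorem}

The upper bound has content only if $r<1/\varepsilon$, and then $r<k$. Thus $\delta=k^{-2k}$, which depends on $\varepsilon$ alone, serves for all $r$. Since only finitely many $r$ matter, and $K_{r+1}(p;q)$ contains every $(r+1)$-chromatic graph of order at most $p$, we also recover the following consequence, noted in \cite{BN}. Its lower bound comes from the subgraphs of the Tur\'an graph.

\begin{corollary}
If $|H_n|=o(\log n)$ and $\chi(H_n)=r_n+1\ge2$, then
\[
\log_2|\mathcal P_n(H_n)|=\left(1-1/r_n+o(1)\right)\binom n2 .
\]
\end{corollary}

To prove Theorem \ref{th1}, we repeatedly delete a complete multipartite subgraph of logarithmic order with as many parts as possible. It has at most $r$ parts and cannot be extended, so most remaining vertices have few neighbors in one of its parts. This exhibits about $\frac1r\binom n2$ pairs that are cheap to describe and carry few edges.

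The extension step is the pigeonhole argument of Erd\H os and Stone \cite{ESt}, used at logarithmic scale by Bollob\'as and Erd\H os \cite{BE}. Deleting small subgraphs and counting the ways to attach them is a classical device as well, in the spirit of \cite{EKR} and \cite{ABBM}. Our observation is that these two steps alone give the whole theorem.

The induced version requires two more notions.

\begin{definition}
Let $H$ be a graph on $[h]$, where $h\ge2$.

(a) Write $r(H)$ for the largest $r$ such that, for some $0\le s\le r$, the vertices of $H$ cannot be partitioned into $s$ cliques and $r-s$ independent sets, empty classes being allowed. This is the coloring number $\chi_c$ of the property of having no induced $H$.

(b) An \emph{induced subgraph of type} $H(p,\dots,p,q)$ in $G$ is given by disjoint vertex sets $X_1,\dots,X_h$ of sizes $p,\dots,p,q$ such that, for $u\ne v$, all pairs between $X_u$ and $X_v$ are edges of $G$ if $uv\in E(H)$, and none is an edge otherwise. Write $\mathcal P_n(H;p,q)$ for the set of graphs on $[n]$ with no such subgraph.
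\end{definition}

The second main theorem of \cite{BN}, again with an explicit $\delta$, reads as follows.

\begin{theorem}
\label{th2}Let $H$ be a graph on $[h]$, where $h\ge2$, and let $r=r(H)$. Let $\varepsilon>0$ and $0<\delta\le\left((r+2)hk^{3r}\right)^{-2}$. For all sufficiently large $n$,
\[
(1-1/r)\binom n2\le\log_2|\mathcal P_n(H;p,q)|\le(1-1/r+\varepsilon)\binom n2 .
\]
\end{theorem}

The proof in \cite{BN} rests on three results: the count of graphs with no induced $H$, due to Pr\"omel and Steger \cite{PS} and generalized by Alekseev \cite{Ale} and by Bollob\'as and Thomason \cite{BT}; the induced removal lemma \cite{AFKS}; and an induced form of Theorem B \cite{Nik2}. Saxton \cite{Sax} replaced the removal lemma by an argument with partial Steiner systems, which leaves the other two in place.

We use none of the three. Instead, we pass from a family of graphs to the graphs that it shatters, and count those as in Theorem \ref{th1}. This use of Pajor's lemma follows work on orientations by Kozma and Moran \cite{KM} and by Buci\'c, Janzer and Sudakov \cite{BJS}. Nenadov \cite{Nen}, working on induced Ramsey numbers, likewise obtains an induced copy of a graph by shattering the pairs between copies of its pieces.

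\subsection*{Proofs}

We begin with two textbook facts, due to Pajor \cite{Paj} and, in essence, to Erd\H os and Szekeres \cite{ESz}. They are needed only for Theorem \ref{th2}, and we include their proofs. A family $\mathcal F$ of subsets of a finite set \emph{shatters} a set $S$ if each subset of $S$ equals $F\cap S$ for some $F\in\mathcal F$.\medskip

\textbf{Theorem C} \emph{A family $\mathcal F$ shatters at least $|\mathcal F|$ sets.}\medskip

This is clear if $|\mathcal F|\le1$. Otherwise, take an element $x$ lying in some but not all members, split $\mathcal F$ into two subfamilies accordingly, and apply induction to each. A set $S$ shattered by either subfamily omits $x$ and is shattered by $\mathcal F$. If both shatter $S$, then $\mathcal F$ also shatters $S\cup\{x\}$.\medskip

\textbf{Theorem D} \emph{If the pairs of a set of size at least $4^tq$ are colored red and blue, then there are disjoint subsets $A$ and $Q$, of sizes $t$ and $q$, such that all pairs inside $A$ and all pairs between $A$ and $Q$ have the same color.}\medskip

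To see this, pick an element and keep only the elements joined to it in the more frequent color; out of at least $2m$ elements, at least $m$ are kept. After $2t$ rounds there remain $q$ elements to form $Q$. Some $t$ rounds used the same color, and the elements picked in them form $A$.\medskip

From now on $N=\binom n2$, and $n$ is large in terms of all fixed parameters. Since $\log2<1$, we have
\begin{equation}
k^2\,2^m q\le n\qquad\text{whenever }m\le\sqrt\delta\log n. \label{room}
\end{equation}
Note also that if $[n]$ is split into $\ell$ sets whose sizes differ by at most one, then at most $N/\ell$ pairs lie inside the sets, because $\lceil n/\ell\rceil-1\le(n-1)/\ell$.

\begin{definition}
Let $G$ be a graph on $[n]$. A \emph{block} is a nonempty set $B$ of at most $n/k$ vertices, split into at most $r$ parts of the same size $t\ge k$. A vertex outside $B$ is \emph{heavy} for $B$ if it has at least $t/k$ neighbors in every part. We call $G$ \emph{thin} if every set $U$ of more than $n/k$ vertices contains a block for which at most $n/k$ vertices of $U$ are heavy.
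\end{definition}

\begin{lemma}
\label{count}The number $T_n$ of thin graphs on $[n]$ satisfies
\[
\log_2T_n\le\left(1-\frac1r+\frac{\log_2k+11}{k}\right)N .
\]
\end{lemma}

\begin{proof}
Let $G$ be thin. Start with $U=[n]$, and repeat the following step while $|U|>n/k$. Take a block $B\subseteq U$ as in the definition. For each $v\in U\setminus B$ that is not heavy, choose a part $A$ of $B$ in which $v$ has fewer than $|A|/k$ neighbors, and mark all pairs between $v$ and $A$. Then delete $B$ from $U$.

Let $M$ be the set of marked pairs and $m=|M|$. No pair is marked twice, so at most $m/k$ marked pairs are edges of $G$.

The set $M$ is a union of complete bipartite graphs, one for each part of each block. There are at most $n/k$ parts, and each bipartite graph is given by two subsets of $[n]$, possibly empty. Hence there are at most $2^{2n^2/k}$ possibilities for $M$.

A step marks at least $(|U|-2n/k)|B|/r$ pairs. Number the vertices $n,n-1,\dots,1$ in order of deletion, with the undeleted ones last. A vertex deleted from $U$ gets a number at most $|U|$, and an undeleted vertex gets a number at most $n/k$. Therefore
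\[
m\ge\frac1r\sum_{i=1}^n\left(i-\frac{2n}k\right)\ge\frac Nr-\frac{2n^2}k .
\]

Given $M$, the edges of $G$ outside $M$ can be chosen in at most $2^{N-m}$ ways, and those in $M$ in at most
\[
\sum_{i\le m/k}\binom mi\le k^{m/k}\left(1+\frac1k\right)^m\le(4k)^{N/k}
\]
ways. Altogether,
\[
\log_2T_n\le\frac{2n^2}k+\left(N-\frac Nr+\frac{2n^2}k\right)+\frac Nk\left(\log_2k+2\right),
\]
and the lemma follows, as $4n^2\le9N$ for $n\ge9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}.]
The $r$-partite Tur\'an graph on $[n]$ has at least $(1-1/r)N$ edges, and its spanning subgraphs give the lower bound. For the upper bound, by Lemma \ref{count} and (\ref{k}), it suffices to show that every $G\in\mathcal P_n(K_{r+1}(p;q))$ is thin.

Set $t_j=k^{r+1-j}p$ for $1\le j\le r+1$; the choice of $\delta$ gives $rt_1\le\sqrt\delta\log n$. Let $|U|>n/k$. Take the largest $j\le r$ such that $G[U]$ has a complete $j$-partite subgraph with parts of size $t_j$; certainly $j=1$ qualifies. These parts form a block $B$ with $|B|\le rt_1$.

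Suppose that more than $n/k$ vertices of $U$ are heavy for $B$. By (\ref{room}), at least $n/(k2^{|B|})\ge q$ of them have the same neighbors in $B$, and these neighbors include $t_j/k=t_{j+1}$ vertices of each part. So $G[U]$ contains $K_{j+1}(t_{j+1};q)$. If $j=r$, this is the forbidden graph. If $j<r$, it contradicts the choice of $j$, since $q\ge t_{j+1}$. Hence $G$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}.]
Choose $s$ such that $H$ has no partition into $s$ cliques and $r-s$ independent sets. Split $[n]$ evenly into $r$ sets, make $s$ of them cliques and the rest independent, and choose the other edges freely. These graphs have no induced $H$, and so belong to $\mathcal P_n(H;p,q)$. This proves the lower bound.

For the upper bound, split $[n]$ evenly into $k$ intervals, and color each pair inside an interval red or blue. There are at most $2^{N/k}$ colorings. Fix one, and let $\mathcal F$ consist of the graphs in $\mathcal P_n(H;p,q)$ that contain all red pairs and no blue pairs. Identify graphs on $[n]$ with their edge sets. We shall show that \emph{every graph $S$ shattered by $\mathcal F$ is thin}. Theorem C then gives $|\mathcal F|\le T_n$, so $|\mathcal P_n(H;p,q)|\le2^{N/k}T_n$, and Lemma \ref{count} and (\ref{k}) finish the proof.

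For each $0\le s\le r+1$, fix a partition $\Pi_s$ of $V(H)$ into $s$ cliques, called red classes, and $r+1-s$ independent sets, called blue classes. It exists because $r=r(H)$. Let $c(s)$ be the color of the class containing the vertex $h$. In particular, $c(0)$ is blue and $c(r+1)$ is red. Put $w(0)=2r$ and, for $1\le s\le r$,
\[
w(s)=\begin{cases}
w(s-1)+1&\text{if $c(s)$ is blue,}\\
w(s-1)-1&\text{if $c(s)$ is red.}
\end{cases}
\]
Thus $r\le w(s)\le3r$.

Call a subset of $[n]$ red or blue if all its pairs have that color. A \emph{frame} is a complete $j$-partite subgraph of $S$, where $1\le j\le r$, each part of which is red or blue. Its \emph{rank} is $j$ if $j<r$, and $w(s)$ if $j=r$ and exactly $s$ parts are red. We shall maximize the rank instead of the number of parts; this will put the set of size $q$ in the class of the vertex $h$.

Set $t_i=k^{3r+1-i}hp$ for $1\le i\le3r+1$, so that $(r+2)t_1\le\sqrt\delta\log n$. Call a set \emph{large} if it has at least $n/(k2^{rt_1})$ vertices. By (\ref{room}), a large set has at least $4^{t_1}q$ vertices in one interval, and Theorem D applies to these with any $t\le t_1$.

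Let $|U|>n/k$. Take the largest $i$ such that $S[U]$ contains a frame of rank $i$ with parts of size $t_i$. There is such an $i$, since $U$ is large and so contains a red or blue set of size $t_1$. The parts of the frame, say $j$ in number, form a block $B$.

Suppose that, in the graph $S$, more than $n/k$ vertices of $U$ are heavy for $B$. Then a large set $X$ of them have the same neighbors in $B$. So the parts of $B$ have subsets $A_1,\dots,A_j$ of size $t_{i+1}$ that are completely joined to $X$ in $S$. By Theorem D, $X$ contains disjoint sets $A_{j+1}$ and $Q$, of sizes $t_{i+1}$ and $q$, such that the pairs inside $A_{j+1}$ and those between $A_{j+1}$ and $Q$ all have one color.

If $j<r$, then $A_1,\dots,A_{j+1}$ form a frame of some rank $i'>i$, and shrinking its parts to size $t_{i'}$ contradicts the choice of $i$. So $j=r$. Let $s$ be the number of red sets among $A_1,\dots,A_{r+1}$. We claim that $A_{r+1}$ has color $c(s)$. This is clear for $s=0$ and $s=r+1$. For $1\le s\le r$ it could fail in two ways.
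\begin{itemize}
\item $A_{r+1}$ is red and $c(s)$ is blue. Then $i=w(s-1)$, and omitting a blue set from $A_1,\dots,A_{r+1}$ leaves a frame of rank $w(s)=i+1$.
\item $A_{r+1}$ is blue and $c(s)$ is red. Then $i=w(s)$, and omitting a red set leaves a frame of rank $w(s-1)=i+1$.
\end{itemize}
Both contradict the choice of $i$, and the claim follows.

We can therefore list the classes of $\Pi_s$ as $W_1,\dots,W_{r+1}$ so that each $W_a$ has the color of $A_a$ and $h\in W_{r+1}$. Put $X_h=Q$. As $|A_a|\ge hp$, we can choose disjoint $p$-sets $X_u\subseteq A_a$ for all $a$ and all $u\in W_a\setminus\{h\}$.

If $u\ne v$ lie in the same class, then all pairs between $X_u$ and $X_v$ have the color of that class. So, in every member of $\mathcal F$, they are edges or non-edges as $H$ requires. If $u$ and $v$ lie in different classes, then all pairs between $X_u$ and $X_v$ belong to $S$. Since $\mathcal F$ shatters $S$, a single member of $\mathcal F$ meets the requirements of $H$ on all such pairs too. This member has an induced subgraph of type $H(p,\dots,p,q)$, a contradiction. Hence $S$ is thin.
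\end{proof}

\subsection*{Concluding remarks}

1. The second concluding remark of \cite{BN} raises the possibility of an explicit $\delta$. For $\varepsilon\le1/2$, condition (\ref{k}) can be met with $k=O(\varepsilon^{-1}\log(1/\varepsilon))$. So, for fixed $r$ or $H$, our values of $\delta$ are polynomial in $\varepsilon$. We have not tried to optimize them.\medskip

2. The proof of Theorem \ref{th2} never uses that $\Pi_0,\dots,\Pi_{r+1}$ partition the same graph. Given a hereditary property of finite coloring number $r\ge1$, choose for each $s$ a graph $H_s$ outside the property that splits into $s$ cliques and $r+1-s$ independent sets. Let any vertex of $H_s$ play the role of the last vertex, and use $\max_s|H_s|$ for $h$ in the parameters. The same argument then proves the general theorem of Alekseev \cite{Ale} and Bollob\'as and Thomason \cite{BT}.

\end{document}
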